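# Induced Menger without the structure theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gartland, Korhonen and Lokshtanov, and independently Hendrey, Norin, Steiner and Turcotte, proved an induced version of Menger's theorem. In a graph of bounded degree, and more generally in a graph excluding a topological minor, either there are $k$ pairwise anticomplete $A$–$B$ paths, or $O(k)$ vertices separate $A$ from $B$. Both proofs of the general theorem use the Grohe–Marx structure theorem. We give a short proof that uses only Menger's theorem and Mader's theorem that large minimum degree forces a subdivided clique. We also improve the constant for maximum degree $\Delta$ from $2^{O(\Delta^2)}$ to $2^{O(\Delta)}$, and the constant for an excluded $r$-vertex topological minor from $2^{O(r^8)}$ to $2^{O(r^2\log r)}$.

## 1. Introduction

Graphs are finite and simple. Fix a graph $G$ and sets $A,B\subseteq V(G)$. An *$A$–$B$ path* starts in $A$ and ends in $B$; it may be a single vertex. Two paths are *anticomplete* if they are vertex-disjoint and no edge joins them.

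For a subgraph $H$ of $G$, a *separator in $H$* is a set of vertices meeting every $A$–$B$ path in $H$. We write

- $\kappa(H)$ for the maximum number of vertex-disjoint $A$–$B$ paths in $H$;
- $\iota(H)$ for the maximum number of pairwise anticomplete $A$–$B$ paths in $H$.

By Menger's theorem [12], $\kappa(H)$ is also the minimum size of a separator in $H$. So an inequality $\kappa(G)\le C\,\iota(G)$ implies that, for every $k\ge 1$, there are either $k$ pairwise anticomplete $A$–$B$ paths or a separator of size less than $Ck$.

Gartland, Korhonen and Lokshtanov [5, Theorems 1 and 3] proved this dichotomy for bounded degree, and then extended it to their most general result, for excluded topological minors. We prove both, in the following form.

**Theorem A.** *If $G$ has maximum degree at most $\Delta$, then $\kappa(G)\le(\Delta+1)^{\Delta^2+1}\,\iota(G)$.*

**Theorem B (main theorem).** *For every graph $R$ there is a constant $h(R)$ such that, if $G$ contains no subdivision of $R$, then $\kappa(G)\le h(R)\,\iota(G)$.*

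### Previous proofs

Hendrey, Norin, Steiner and Turcotte [7] obtained both dichotomies independently. Their constants are the best I know of: $2^{O(\Delta^2)}$ for maximum degree $\Delta$, and $2^{O(r^8)}$ when $R$ has $r$ vertices.

To my knowledge, [5] and [7] contain the only proofs of the main theorem. Both prove the bounded-degree case and then take four further steps:

1. Prove the case of an excluded minor.
2. Apply the Grohe–Marx structure theorem [6, 4]. It gives a tree decomposition whose torsos exclude a minor or have almost bounded degree.
3. Reduce to the case in which one bag meets all the relevant paths.
4. Transfer the problem to the torso of that bag, solve it for each type of torso, and lift the solution back.

### What is new

Our proof uses none of these four steps. They are replaced by a counting argument (Lemma 2), which shows that all edges of a star forest can be kept from joining different paths at the cost of a constant factor, *however large the stars are*. Applying it a bounded number of times leaves a graph of bounded degree. Sections 2–4 contain the whole proof.

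Section 5 is not needed for Theorems A and B. It reduces the bounded-degree case to the subcubic case, which gives the improved constants in the abstract. This is progress on the question in [5] of how far the constant in Theorem A can be lowered.

### Ideas taken from elsewhere

Contracting connected sets, rerouting and uncontracting is a technique of Korhonen [10], also used in [5, 7]. Our proof of Theorem A is a condensed form of the one in [5], in which inequality (1) replaces the gadgets attached to $A$ and $B$.

Reducing the degree one star forest at a time appears in Bonnet, Hodor, Korhonen and Masařík [2] for treewidth, and in Chudnovsky, Codsi, Ajaykrishnan E S and Lokshtanov [3] for $A$–$B$ paths. In those papers the loss in each round grows with the maximum degree. Lemma 2 removes that dependence in our setting. Its last step, building a topological minor one edge at a time, is a standard device; see for example [8].

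## 2. Menger's theorem after contracting stars

Call an $A$–$B$ path *clean* if it is induced, only its first vertex lies in $A$, and only its last vertex lies in $B$. Every connected vertex set meeting both $A$ and $B$ contains a clean path: take a shortest $A$–$B$ path in the subgraph it induces.

A *star forest* in $H$ is a subgraph, not necessarily induced, whose components are stars. Single vertices count as stars, so deleting vertices from a star forest leaves a star forest.

A family $\mathcal P$ of $A$–$B$ paths *respects* a star forest $F$ if its paths are clean and pairwise disjoint, and no edge of $F$ joins two different paths. We write $H[\mathcal P]$ for the subgraph of $H$ induced by the vertices of these paths. Note that $\kappa(H[\mathcal P])\ge|\mathcal P|$. Finally, $N_H[Z]$ denotes $Z$ together with its neighbours in $H$.

**Lemma 1.** *For every star forest $F$ in $H$, there are a family $\mathcal P$ respecting $F$ and a set $Z\subseteq V(H)$ such that $|Z|=|\mathcal P|$ and $N_H[Z]$ is a separator in $H$.*

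*Proof.* Add one-vertex stars so that $F$ spans $H$, and contract each star to a vertex. Let $A'$ and $B'$ be the sets of stars meeting $A$ and $B$, respectively. By Menger's theorem, for some $m$ the contracted graph has $m$ disjoint $A'$–$B'$ paths and a set $S$ of $m$ stars meeting every $A'$–$B'$ path.

The stars along each of these $m$ paths form a connected set in $H$ that meets $A$ and $B$. Choose a clean path in each such set. No star meets two of the chosen paths, so they form a family $\mathcal P$ respecting $F$.

Every $A$–$B$ path in $H$ contracts to an $A'$–$B'$ walk, so it meets a star in $S$. Hence we can take $Z$ to consist of one centre from each star in $S$. ∎

## 3. Bounded degree

*Proof of Theorem A.* Each vertex has at most $\Delta^2$ other vertices within distance two. So we can greedily colour $V(G)$ with $\Delta^2+1$ colours so that vertices of the same colour have disjoint closed neighbourhoods.

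Start with $H=G$ and treat the colours in turn. The edges of $H$ at vertices of the current colour form a star forest. Apply Lemma 1 to it, and replace $H$ by $H[\mathcal P]$. This divides $\kappa(H)$ by at most $\Delta+1$, because the separator $N_H[Z]$ has at most $(\Delta+1)|\mathcal P|$ vertices.

If a vertex $v$ of the current colour survives, then all its surviving neighbours lie on its own path. That path is clean, so
$$
\deg_H(v)\le 2-\mathbf 1_A(v)-\mathbf 1_B(v), \tag{1}
$$
where $\mathbf 1_A$ and $\mathbf 1_B$ are indicator functions. Later deletions preserve (1), so at the end it holds for every vertex of $H$.

On any $A$–$B$ path through $v$, the vertex $v$ has a predecessor if $v\notin A$, and a successor if $v\notin B$. By (1), the path therefore uses every edge of $H$ at $v$. So disjoint $A$–$B$ paths in the final induced subgraph $H$ are anticomplete, and
$$
\iota(G)\ge\kappa(H)\ge\kappa(G)/(\Delta+1)^{\Delta^2+1}. \qquad\blacksquare
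$$

## 4. Excluded topological minors

A graph $J$ is a *topological minor* of $H$ if $H$ contains a subdivision of $J$. This relation is transitive. Call $H$ *$d$-sparse* if every non-empty topological minor of $H$ has a vertex of degree at most $d$.

Subgraphs of a $d$-sparse graph are $d$-sparse. A topological minor $J$ of a $d$-sparse graph contains no $K_{d+2}$. It also has at most $d\,|V(J)|$ edges, as one sees by repeatedly deleting a vertex of degree at most $d$.

**Mader's theorem** [11]. *For every $r$ there is an integer $d$ such that every graph of minimum degree greater than $d$ contains a subdivision of $K_r$.*

Thus a graph with no subdivision of $R$ is $d$-sparse for some $d$ depending only on $r=|V(R)|$. This is our only use of the excluded graph. Put
$$
c=(d+1)(d+2).
$$

**Lemma 2.** *If $H$ is $d$-sparse, then every star forest $F$ in $H$ is respected by a family of at least $\kappa(H)/c$ paths.*

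*Proof.* For $i=1,\dots,d+2$ in turn, apply Lemma 1 to
$$
H_i=H-(Z_1\cup\dots\cup Z_{i-1})
$$
and the restriction of $F$ to $H_i$, obtaining $\mathcal P_i$ and $Z_i$. Since $H_i$ is an induced subgraph, each $\mathcal P_i$ respects $F$ in $H$. The sets $Z_i$ are disjoint, so their union $Z$ has size $\sum_i|\mathcal P_i|$. It suffices to prove
$$
\kappa(H)\le(d+1)|Z|, \tag{2}
$$
since then the largest $\mathcal P_i$ has at least $\kappa(H)/c$ paths.

Take $\kappa(H)$ disjoint $A$–$B$ paths in $H$, and let $\mathcal Q$ consist of those that avoid $Z$. Then $|\mathcal Q|\ge\kappa(H)-|Z|$. For every $i$, each $Q\in\mathcal Q$ lies in $H_i$, so it meets $N_{H_i}[Z_i]$ and therefore has a neighbour in $Z_i$. Hence $Q$ has at least $d+2$ distinct neighbours in $Z$.

We build a topological minor $J$ of $H$ with vertex set $Z$, starting with no edges and adding one edge for each $Q\in\mathcal Q$ in turn. The current graph $J$ contains no $K_{d+2}$, so $Q$ has two distinct neighbours $x,y\in Z$ that are not yet adjacent in $J$. Add the edge $xy$, and represent it in $H$ by an $x$–$y$ path with interior in $Q$. The paths in $\mathcal Q$ are disjoint and avoid $Z$, so $J$ remains a topological minor of $H$.

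At the end,
$$
\kappa(H)-|Z|\le|\mathcal Q|=|E(J)|\le d\,|Z|,
$$
which is (2). ∎

*Proof of Theorem B.* Since $G$ is $d$-sparse, its vertices can be ordered so that each has at most $d$ earlier neighbours. At each vertex, give the edges to earlier neighbours distinct labels from $\{1,\dots,d\}$. This partitions $E(G)$ into $d$ forests. Root each tree, and split its edges by the parity of the depth of the parent end. This partitions $E(G)$ into $2d$ star forests.

Start with $H=G$ and treat these star forests in turn. For each star forest $F$, apply Lemma 2 to its restriction to $H$, obtaining a family $\mathcal P$, and replace $H$ by $H[\mathcal P]$. This divides $\kappa(H)$ by at most $c$. A surviving edge of $F$ has both ends on one path of $\mathcal P$, and it is an edge of that path because the path is induced. So from now on, each vertex of $H$ is incident with at most two surviving edges of $F$.

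The final induced subgraph $H$ has maximum degree at most $4d$ and satisfies
$$
\kappa(G)\le c^{2d}\,\kappa(H). \tag{3}
$$
Applying Theorem A to $H$, and using $\iota(H)\le\iota(G)$, gives
$$
\kappa(G)\le c^{2d}\,(4d+1)^{16d^2+1}\,\iota(G). \qquad\blacksquare
$$

The proof is constructive. Apart from greedy colourings and shortest paths, it needs $O(d^2)$ maximum-flow computations, one for each use of Lemma 1.

## 5. Better constants

Let $C$ be a positive integer with the following property.

> $(*)$ For every $k\ge1$, a graph consisting of $Ck$ disjoint $A$–$B$ paths and a matching on their vertices contains $k$ pairwise anticomplete $A$–$B$ paths.

Such a graph has maximum degree at most three, so Theorem A gives $(*)$ with $C=4^{10}$. Hendrey, Norin, Steiner and Turcotte proved $(*)$ with $C=16$ [7, Theorem 1.7 in the arXiv version].

**Proposition 3.** *If $G$ has maximum degree at most $\Delta$ and $\kappa(G)\ge C^{\Delta+1}k$, then $\iota(G)\ge k$.*

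*Proof.* By Vizing's theorem [13], $E(G)$ is the union of $\Delta+1$ matchings $M_1,\dots,M_{\Delta+1}$. Let $L_0$ be the union of $C^{\Delta+1}k$ disjoint $A$–$B$ paths. Let $G_i$ be the graph on $V(G)$ with edge set $E(L_0)\cup M_1\cup\dots\cup M_i$.

We claim that $G_i$ has an induced subgraph $L_i$ that is a disjoint union of $C^{\Delta+1-i}k$ paths from $A$ to $B$. This holds for $i=0$. Given $L_{i-1}$, the graph $G_i[V(L_{i-1})]$ consists of $L_{i-1}$ and a matching. Apply $(*)$ to this graph, shorten the resulting anticomplete paths to induced ones, and let $L_i$ be their union. This proves the claim.

Since $G_{\Delta+1}=G$, the $k$ paths of $L_{\Delta+1}$ are pairwise anticomplete in $G$. ∎

**Corollary 4.** *Suppose that $G$ does not contain $k$ pairwise anticomplete $A$–$B$ paths.*

1. *If $G$ has maximum degree at most $\Delta$, then it has a separator of size less than $16^{\Delta+1}k$.*
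2. *If $G$ excludes an $r$-vertex graph as a topological minor, then it has a separator of size at most $2^{O(r^2\log r)}k$.*

*Proof.* Part 1 is Proposition 3 with $C=16$. For part 2, apply part 1 to the graph $H$ in (3). This gives
$$
\kappa(G)<\big((d+1)(d+2)\big)^{2d}\,16^{4d+1}\,k.
$$
By Bollobás and Thomason [1] and Komlós and Szemerédi [9], Mader's theorem holds with $d=O(r^2)$. ∎

Using $C=4^{10}$ instead gives the constants $2^{O(\Delta)}$ and $2^{O(r^2\log r)}$ without relying on [7].
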